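\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Ion wave breaking in plasma expansion]{A critical threshold for ion wave breaking in plasma expansion into vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the expansion of a plasma into vacuum, governed by the one-dimensional Euler--Poisson (EP) system for cold ions with Maxwell--Boltzmann electrons. Computations going back to Sack and Schamel in the 1980s indicate that the ion flow breaks when the edge of the plasma is diffuse. We prove this and identify the critical threshold. Let $\fm(x)$ be the initial mass to the right of $x$, and assume that $\fm(x)=O(1/x)$. If the initial density tends to zero at the edge and $\liminf u_0/\ln(1/\fm)<2$ there, then no classical solution is global. This covers all continuous, compactly supported clouds with bounded velocity, however expansive. The constant is sharp: every value $k\ge2$ of the limit is attained by a global smooth solution. We also construct a global expansion with a sharp front, so the assumption of a diffuse edge cannot be dropped. Finally, a local form of the argument bounds the breaking time and proves breakdown for expansion into a thin ambient plasma.
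\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{The system and its classical solutions}
This paper concerns the loss of regularity in the EP system for cold ions,
\begin{equation}\label{EP}
\begin{cases}
\pa_t\rho+\pa_x(\rho u)=0,\\
\pa_tu+u\pa_xu=E,\qquad E:=-\pa_x\phi,\\
\pa_xE=\rho-e^\phi,
\end{cases}
\end{equation}
in the presence of vacuum. The unknowns $\rho$ and $u$ are the density and velocity of the ions, $\phi$ is the electric potential, and $e^\phi$ is the density of the electrons. The electrons fill the whole line. The ions initially occupy an interval $\Omega=(a,b)$, with $-\infty\le a<b\le\infty$, and we always assume that
\begin{equation}\label{data}
\rho_0\in C(\Omega)\cap L^1_{\rm loc}(\R),\qquad \rho_0>0\ \text{in }\Omega,\qquad \rho_0=0\ \text{outside }\Omega,\qquad u_0\in C^1(\Omega).
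\end{equation}
To exclude an external field that pulls the ions to infinity, we impose a weak \emph{neutrality condition},
\begin{equation}\label{neutral}
\liminf_{x\to+\infty}E(t,x)\le0\le\limsup_{x\to-\infty}E(t,x).
\end{equation}
It holds if $E$ vanishes at infinity, and also if $\phi$ is bounded.

Since the support of $\rho$ moves, we define solutions through the particle paths
\begin{equation}\label{path}
\pa_t^2X(t,\alpha)=E(t,X(t,\alpha)),\qquad X(0,\alpha)=\alpha,\qquad \pa_tX(0,\alpha)=u_0(\alpha),\qquad\alpha\in\Omega.
\end{equation}
We set $u(t,X)=\pa_tX$ and $\rho(t,X)\pa_\alpha X=\rho_0$, with $\rho=0$ outside $X(t,\Omega)$. A \emph{classical solution} on a time interval $I=[0,T]$ or $[0,T)$ is a pair $(X,\phi)$ with the following properties.
\begin{itemize}
\item The derivatives $\pa_t^j\pa_\alpha^iX$, $j\le2$, $i\le1$, are continuous on $I\times\Omega$, $\pa_\alpha X>0$, and \eqref{path} holds.
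\item The functions $\phi$ and $E$ are continuous on $I\times\R$. For each $t$, $E(t,\cdot)$ is locally absolutely continuous and satisfies \eqref{EP}${}_3$ and \eqref{neutral}.
\end{itemize}
No uniform bounds are required. We call the path $X(\cdot,\beta)$ ``the ion $\beta$''. Along it, the specific volume $s:=1/\rho$ obeys
\begin{equation}\label{osc}
s''+e^\phi s=1.
\end{equation}
This is the formulation of Engelberg, Liu and Tadmor \cite{ELT}, with $e^\phi$ as a variable background as in \cite{BCK,CKKT}. The flow \emph{breaks} when $s$ reaches zero.

\subsection{History and earlier results}
The expansion of a plasma into vacuum is the basic model for the acceleration of ions from laser-heated targets. Its quasi-neutral theory, in which $\rho=e^\phi$, is due to Gurevich, Pariiskaya and Pitaevskii \cite{GPP}. Charge separation matters near the edge of the plasma, where two scenarios have been found numerically. When $\rho_0$ jumps to zero, the ions end at a sharp front \cite{CAA}, for which Mora \cite{Mora} proposed the velocity law $2\ln t+O(1)$. When $\rho_0$ decays continuously, Sack and Schamel \cite{SS85,SS87} observed that a density spike forms and the flow breaks, although the ions start from rest; see also \cite{GM}. Perego et al.\ \cite{PHGOA} found a singularity for expansion into a plasma of much lower density as well. These conclusions rest on computations and formal asymptotics, and to our knowledge the breaking has not been proved.

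On the rigorous side, local well-posedness near a positive constant state is proved in \cite{LLS}. Liu \cite{Liu} showed that breakdown occurs if $u_0'\le-\sqrt{2\rho_0}$ at some point. Bae, Choi and Kwon \cite{BCK} considered data tending to a positive constant state. They derived bounds $0<c_-\le e^\phi\le c_+$ from the energy, proved breakdown if $2\rho_0<c_-$ somewhere, and asked whether \eqref{EP} has a critical threshold. Choi, Kim, Koo and Tadmor \cite{CKKT} obtained a super-critical region, expressed through $c_\pm$, that contains both criteria. The local structure of singularities is studied in \cite{BKK,BMW}, and the three-dimensional system in \cite{EJW}.

These criteria do not reach the expansion problem. In vacuum $\inf e^\phi=0$, so only Liu's condition survives, and it requires compression. Moreover, the two natural approximations of \eqref{EP} both admit smooth expansions. Without electrons, all data with $u_0'\ge0$ are globally regular \cite{ELT}. In the quasi-neutral limit, so is a Gaussian cloud at rest.

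\subsection{Main results}
We establish four results:\newline
(i) local well-posedness in the presence of vacuum;\newline
(ii) a local breakdown criterion that needs neither compression nor a lower bound on $e^\phi$;\newline
(iii) the critical threshold for expansion from a diffuse edge, which is our main theorem; and\newline
(iv) the existence of global solutions which show that this threshold is sharp.

\subsubsection{\textbf{Local well-posedness}}
The first statement shows that the solutions we discuss exist, and describes how they end. The later proofs do not depend on it.

\begin{theorem}[{\bf Local well-posedness with vacuum}]\label{thm:lwp}
Suppose that $\rho_0$ and $u_0'$ are bounded. Then there is a unique maximal classical solution, defined on $[0,T_*)$ with $T_*>0$, for which $\pa_xu$ is bounded on compact time intervals. If $T_*<\infty$, then
\[
\liminf_{t\uparrow T_*}\ \inf_x\pa_xu(t,x)=-\infty.
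\]
\end{theorem}

\subsubsection{\textbf{Breakdown without compression}}
The next theorem is a Harnack inequality for the ion density. It says that a flow cannot stay smooth if a very dilute ion lies near a much denser region and does not move away fast enough. We write $f^+:=\max\{f,0\}$.

\begin{theorem}[{\bf A local breakdown criterion}]\label{thm:local}
Let $\alpha<\beta$ be points of $\Omega$, and put
\[
M:=\int_\alpha^\beta\rho_0\dd x,\qquad T:=\sqrt{2/\rho_0(\beta)}.
\]
If
\begin{equation}\label{crit:local}
\ln(MT)\ge\big(u_0(\beta)-u_0(\alpha)\big)^++(\beta-\alpha)M+255,
\end{equation}
then there is no classical solution on $[0,T]$.
\end{theorem}

The criterion involves neither the energy nor the data outside $[\alpha,\beta]$. We have not tried to optimize the additive constant.

\begin{remark}
Here are two applications with $u_0=0$.

(a) \emph{Expansion into a thin plasma.} Suppose that $0<\rho_0\le1$ and that $\rho_0=1$ on $[-1,0]$. Taking $(\alpha,\beta)=(-1,1)$, we obtain breakdown whenever $\rho_0(1)$ is below an absolute constant. For continuous steps with a small density ratio, this proves the breakdown observed in \cite{PHGOA}.

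(b) \emph{Exponential ramps}, as in \cite{GM}. Suppose that $\rho_0=e^{-x/l}$ for $x\ge0$, with $l\ge1$. For a large absolute constant $\Lambda$, choose $\alpha>0$ with $\rho_0(\alpha)=1/(\Lambda l^2)$, and let $\beta=\alpha+\Lambda l$. Then $\frac12\le\Lambda lM\le1$ and $T=l\sqrt{2\Lambda}\,e^{\Lambda/2}$, so \eqref{crit:local} holds. The breaking time is therefore at most an absolute constant times $l$.
\end{remark}

\subsubsection{\textbf{The case of a diffuse edge}}
Let
\[
\fm(x):=\int_x^b\rho_0(y)\dd y,\qquad x\in\Omega,
\]
be the mass ahead of the ion $x$. We say that $\rho_0$ has a \emph{diffuse edge} if
\begin{equation}\label{edge}
\fm<\infty,\qquad\liminf_{x\uparrow b}\rho_0(x)=0,\qquad\limsup_{x\uparrow b}\,x\,\fm(x)<\infty.
\end{equation}
For $b<\infty$ only the second condition is a restriction. For $b=\infty$ all three follow from $\int^\infty x\rho_0\dd x<\infty$. Nothing is assumed at the left end, so finite clouds and infinite reservoirs are both allowed.

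\begin{theorem}[{\bf Finite-time breakdown}]\label{thm:main}
Suppose that $\rho_0$ has a diffuse edge and that
\begin{equation}\label{crit}
\liminf_{x\uparrow b}\frac{u_0(x)}{\ln(1/\fm(x))}<2.
\end{equation}
Then \eqref{EP} has no global classical solution with data $(\rho_0,u_0)$. In particular, if $\rho_0$ and $u_0'$ are bounded, then $T_*<\infty$ in Theorem \ref{thm:lwp}.
\end{theorem}

Thus \emph{every expansion from a diffuse edge with bounded initial velocity breaks}. This includes the ions at rest considered by Sack and Schamel. A Gaussian cloud with $u_0(x)=Kx$ also breaks, however large $K$ is. More generally, \eqref{crit} holds if $\int^b\rho_0e^{\theta u_0}\dd x<\infty$ for some $\theta>\frac12$, because $\int^b\rho_0/\fm\dd x=\infty$.

\begin{remark}
The neutrality condition is essential. The functions $\rho=e^\phi=e^{-x+t^2/2}$, $u=t$, $E=1$ solve \eqref{EP} for all time, and their data satisfy \eqref{edge} and \eqref{crit}.
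\end{remark}

The proofs of Theorems \ref{thm:local} and \ref{thm:main} compare two rates of acceleration.

\medskip
\noindent{\bf The bulk accelerates at least at rate $2/t$.}
The ions are driven by the effective pressure
\begin{equation}\label{P}
P:=e^\phi-\tfrac12E^2,\qquad \pa_xP=-\rho E.
\end{equation}
A quasi-neutral plasma obeys the isothermal law $sP=1$. We show that half of this law survives arbitrary charge separation: $s\ge1/P$ after averaging in the mass variable $m$, up to an explicit error. We then find a Lyapunov function whose rate of decrease in $\ln t$, along the curves $mt=\text{const}$, is $tP/m+ms/t$, apart from forcing terms. This rate is at least $2$ on average, by the arithmetic--geometric mean inequality. The constant in \eqref{crit} arises in this way, and it agrees with the one in Mora's formula.

\medskip
\noindent{\bf A dilute ion cannot keep ahead.}
Neutrality gives $e^\phi\ge E^2/2$. If a dilute ion had acceleration $k/t$ with $k^2/2>1/4$ for a long time, then \eqref{osc} would be oscillatory in the sense of Kneser's classical criterion, and $s$ would vanish. If it accelerates more slowly, the bulk overtakes it. The flow breaks in either case.

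\subsubsection{\textbf{Sharpness of the threshold}}
Our last theorem shows that the strict inequality \eqref{crit} cannot be weakened, and that a jump at the edge can prevent breaking.

\begin{theorem}[{\bf Global-in-time regularity}]\label{thm:global}\leavevmode
\begin{enumerate}
\item[(i)] For every $k\ge2$ there is a global smooth classical solution with $\Omega=\R$ whose initial density has a diffuse edge and for which
\[
\lim_{x\to\infty}\frac{u_0(x)}{\ln(1/\fm(x))}=k.
\]
\item[(ii)] There is a global classical solution with $\Omega=(-\infty,0)$ for which $u_0$ is bounded near $0$ and $\rho_0(0-)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Among data with a diffuse edge, a real value of the limit in \eqref{crit} is therefore compatible with global regularity if and only if it is at least $2$. Data above the threshold may still break for other reasons, such as interior compression. The solutions in Theorem \ref{thm:global} are self-similar, and their density is unbounded as $x\to-\infty$. We do not know whether the constant $2$ remains optimal among bounded densities, or whether the last condition in \eqref{edge} can be removed.
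\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:P} collects estimates that hold at a fixed time. Section \ref{sec:L} introduces the Lyapunov function and derives the lower bound on the acceleration. Theorems \ref{thm:local} and \ref{thm:main} are proved in Section \ref{sec:B}, and Theorem \ref{thm:global} in Section \ref{sec:S}. Appendix \ref{app} contains the proof of Theorem \ref{thm:lwp}.

\section{Neutrality and the effective pressure}\label{sec:P}

In this section the time is fixed, and we use only the Poisson equation \eqref{EP}${}_3$ with $\rho\ge0$. We begin with a gradient bound of the type of Modica \cite{Modica}. The case of equality is the familiar relation $E^2=2e^\phi$ at an ion front \cite{CAA}.

\begin{lemma}\label{lem:P}
Condition \eqref{neutral} holds if and only if $P\ge0$ on $\R$. In that case $P>0$ on every open interval where $\rho$ is continuous and positive.
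\end{lemma}

\begin{proof}
Suppose that $P(x_0)<0$. Then $E(x_0)\ne0$, and by reflection we may assume $E(x_0)>0$. To the right of $x_0$, as long as $E>0$, the function $P$ is non-increasing by \eqref{P}, and so $E\ge\sqrt{-2P(x_0)}$. This bound therefore persists on $[x_0,\infty)$, and \eqref{neutral} fails.

Conversely, if \eqref{neutral} fails at one end of the line, then at that end $e^\phi\to0$ while $|E|$ stays away from zero. Hence $P<0$ somewhere.

Finally, at a zero of $P$ we have $E\neq0$. If $\rho$ is continuous and positive near that point, then $\pa_xP\ne0$ there, which is incompatible with $P\ge0$.
\end{proof}

From now on we consider a classical solution.

\begin{lemma}\label{lem:E}
For all $x\in\R$ and $h>0$,
\begin{equation}\label{Ebound}
E(x)\le\int_{x-h}^x\rho\dd y+\frac2h.
\end{equation}
If $q:=\int_x^\infty\rho\dd y$ is finite, then
\begin{equation}\label{Pbound}
P(x)\le q\,(E(x)+q).
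\end{equation}
\end{lemma}

\begin{proof}
For $y\in[x-h,x]$, put $F(y):=E(x)-\int_{x-h}^x\rho+\frac12\int_y^xE^2$. Since $\pa_xE\le\rho-E^2/2$, we have $E(y)\ge F(y)\ge F(x)$. If $F(x)\le0$, then \eqref{Ebound} is clear. Otherwise $(1/F)'=E^2/(2F^2)\ge\frac12$, so $1/F(x)\ge h/2$, which is \eqref{Ebound}.

Now let $q<\infty$. If $P\ge\kappa>0$ near $+\infty$, then the equation $\pa_xE=\rho-P-E^2/2$ gives
\[
\pa_x\arctan\frac{E}{\sqrt{2\kappa}}\le\frac{\rho-\kappa}{\sqrt{2\kappa}}
\]
there. This is impossible, since the arctangent is bounded and $\rho$ is integrable. Hence $\liminf_{y\to\infty}P(y)=0$. On $[x,\infty)$ we have $E\le E(x)+q$, so \eqref{Pbound} follows from $P(x)=P(y)+\int_x^y\rho E$.
\end{proof}

We now pass to mass coordinates. Fix $\alpha<\beta$ in $\Omega$, let $M:=\int_\alpha^\beta\rho_0$, and label each ion $\alpha'\in[\alpha,\beta]$ by
\[
m:=\int_{\alpha'}^\beta\rho_0\dd x\in[0,M].
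\]
We regard $s,\phi,E,P$ as functions of $(t,m)$, and write $E_\beta(t)$ and $P_\beta(t)$ for the values at $m=0$. Since $\pa_m=-s\,\pa_x$,
\begin{equation}\label{mass}
\pa_mP=E,\qquad\pa_mE=se^\phi-1.
\end{equation}

\begin{lemma}[{\bf One-sided isothermal law}]\label{lem:eos}
Let $\chi$ be a $C^1$ function on an interval $J=[m_1,m_2]\subset[0,M]$ that vanishes at both endpoints. Then
\[
\int_J\chi^2s\dd m\ge\int_J\frac{\chi^2}{P}\dd m-2\int_J(\chi')^2\dd m.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:P} we may define $z:=E/\sqrt{2P}$ and $\vartheta:=\arctan z$. Note that $e^\phi=P(1+z^2)$. From \eqref{mass},
\[
\pa_mz=\frac{se^\phi-1-z^2}{\sqrt{2P}},\qquad\pa_m\vartheta=\frac{sP-1}{\sqrt{2P}},
\]
and therefore
\[
s=\frac{1+z\vartheta}{P}+\pa_m\Big(\sqrt{\frac2P}\,\vartheta\Big).
\]
Multiply by $\chi^2$, integrate by parts, and use $z\vartheta\ge\vartheta^2$. This gives
\[
\int_J\chi^2\Big(s-\frac1P\Big)\dd m\ge\int_J\Big(\frac{\chi^2\vartheta^2}{P}-2\sqrt2\,\chi'\,\frac{\chi\vartheta}{\sqrt P}\Big)\dd m\ge-2\int_J(\chi')^2\dd m.\qedhere
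\]
\end{proof}

\section{A Lyapunov function for the acceleration of ions}\label{sec:L}

We keep the notation above. The distance from the ion with label $m$ to the ion $\beta$, and its primitive, are
\[
g(t,m):=\int_0^ms(t,m')\dd m'\ge0,\qquad G(t,m):=\int_0^mg(t,m')\dd m'.
\]
By \eqref{path} and \eqref{mass},
\begin{equation}\label{gtt}
\pa_t^2g=E_\beta-E\le m,\qquad\pa_t^2G=mE_\beta+P_\beta-P,\qquad\pa_m^2G=s.
\end{equation}
For $t,m>0$ we define the Lyapunov function
\[
\calL(t,m):=\frac{t\,\pa_tG+m\,\pa_mG-G}{tm}.
\]
The operator $t\pa_t-m\pa_m$ annihilates the denominator and maps the numerator to $t^2\pa_t^2G-m^2\pa_m^2G$. Hence
\begin{equation}\label{Lid}
(t\pa_t-m\pa_m)\calL=tE_\beta+\frac{tP_\beta}m-\Big(\frac{tP}m+\frac{ms}t\Big).
\end{equation}
We first record bounds that will be used at times of order $1/M$.

\begin{lemma}\label{lem:start}
For $0<m\le M$ and $0<t_1\le t$,
\begin{align}
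g(t,m)&\le g(0,m)+t\,\pa_tg(0,m)+\tfrac12mt^2,\label{g0}\\
g(t,m)/t&\le g(t_1,m)/t_1+\tfrac12mt,\label{g1}\\
\calL(t,m)&\le g(t,m)/t+\tfrac14mt,\label{L1}\\
\calL(t,m)&\le\pa_tg(0,m)+\frac1{mt}\int_0^mm's(0,m')\dd m'+\tfrac34mt.\label{L0}
\end{align}
\end{lemma}

\begin{proof}
The inequality $\pa_t^2g\le m$ gives \eqref{g0}. Since $g(0,m)\ge0$, it also gives $t\pa_tg-g\le mt^2/2$. Dividing this by $t^2$ and integrating in $t$ yields \eqref{g1}. Integrating it in $m$ yields $t\pa_tG-G\le m^2t^2/4$, which is \eqref{L1}.

The numerator of $\calL$ equals $\int_0^mm's(0,m')\dd m'$ at $t=0$. Its time derivative is
\[
t\,\pa_t^2G+m\,\pa_tg\le m\,\pa_tg(0,m)+\tfrac32m^2t,
\]
and \eqref{L0} follows.
\end{proof}

The next estimate says how fast the ion $\beta$ must move if it is not to be overtaken.

\begin{proposition}[{\bf Lower bound on the acceleration}]\label{prop:acc}
Let $N\ge20$ and $t_0:=2N/M$. Suppose that the solution is classical on $[0,t]$, where $t\ge t_0$, and put $\calL_0:=\max_{M/2\le m\le M}\calL(t_0,m)$. Then
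\begin{equation}\label{acc}
\Big(2-\frac{40}N\Big)\ln\frac t{t_0}\le2+\frac{g(t_0,M)}t+\Big(1-\frac{t_0}t\Big)\calL_0+\int_{t_0}^t\big(E_\beta^+(\tau)+\tau P_\beta(\tau)\big)\dd\tau.
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi(\sigma)$ be a multiple of $\sin\pi\sigma$ with $\int_1^2\chi^2\dd\sigma/\sigma=1$. Then
\[
\int_1^2(\chi')^2\dd\sigma=\pi^2\int_1^2\chi^2\dd\sigma\le2\pi^2<20.
\]
For $t_0\le\tau\le t$ we average over the labels $m\in[N/\tau,2N/\tau]\subset(0,M]$:
\[
\av f(\tau):=\int_1^2f\Big(\tau,\frac{N\sigma}\tau\Big)\chi(\sigma)^2\,\frac{\mathrm d\sigma}\sigma,\qquad\text{so that}\qquad\tau\frac{\mathrm d}{\mathrm d\tau}\av f=\av{(\tau\pa_\tau-m\pa_m)f}.
\]
Lemma \ref{lem:eos}, applied to the function $m\mapsto\chi(\tau m/N)$, gives
\[
\av{\frac{ms}\tau}=\frac N{\tau^2}\int_1^2\chi^2s\dd\sigma\ge\frac N{\tau^2}\int_1^2\frac{\chi^2}P\dd\sigma-\frac2N\int_1^2(\chi')^2\dd\sigma\ge\av{\frac m{\tau P}}-\frac{40}N.
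\]
We insert this into the average of \eqref{Lid}. Since $\frac{\tau P}m+\frac m{\tau P}\ge2$ and $m\tau\ge N\ge1$, we obtain
\begin{equation}\label{Ldecay}
\frac{\mathrm d}{\mathrm d\tau}\av\calL\le E_\beta^++\tau P_\beta-\Big(2-\frac{40}N\Big)\frac1\tau.
\end{equation}
Next, $g$ is increasing in $m$, so $0\le G/m\le g=\pa_mG$. Consequently
\[
\frac{\mathrm d}{\mathrm d\tau}\av{\frac Gm}=\av{\calL-2\,\frac{m\pa_mG-G}{\tau m}}\le\av\calL.
\]
Combining this with \eqref{Ldecay} and integrating twice, we find
\[
0\le\av{\frac Gm}(t)\le g(t_0,M)+(t-t_0)\calL_0+\int_{t_0}^t(t-\tau)\Big[E_\beta^++\tau P_\beta-\Big(2-\frac{40}N\Big)\frac1\tau\Big]\dd\tau.
\]
To get \eqref{acc}, divide by $t$ and use $\frac1t\int_{t_0}^t\frac{t-\tau}\tau\dd\tau\ge\ln(t/t_0)-1$.
\end{proof}

\section{Dilute ions and finite-time breakdown}\label{sec:B}

\subsection{The local criterion}
We bound the integral in \eqref{acc} when the ion $\beta$ is dilute. The following lemma, a quantitative form of Kneser's criterion, uses only \eqref{osc} and $s>0$.

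\begin{lemma}\label{lem:dilute}
Let the solution be classical on $[0,T]$. Suppose that, along some ion, $s(t_1)\ge T^2/2$ at a time $t_1\in[0,T/4]$. Then along this ion
\begin{equation}\label{slow}
s\ge T^2/8\quad\text{on }[t_1,T/2],
\end{equation}
and for every $t_0>0$ with $t_1\le t_0\le T/4$,
\begin{equation}\label{kneser}
\int_{t_0}^{T/4}\tau e^\phi\dd\tau\le\frac14\ln\frac T{4t_0}+4.
\end{equation}
\end{lemma}

\begin{proof}
Since $s''\le1$, the function $s+t(T-t)/2$ is concave and positive on $[0,T]$. On $[t_1,T/2]$ it is therefore at least half of its value at $t_1$, hence at least $T^2/4$. This proves \eqref{slow}.

Put $d:=s'/s$. From $s''\le1$ and $s(0)>0$ we get $ts'-s\le t^2/2$, so $t_0d(t_0)\le\frac54$ by \eqref{slow}. By \eqref{osc}, $e^\phi=1/s-d'-d^2$. Let $\psi$ be the continuous function that equals $\sqrt\tau$ on $[t_0,T/4]$, is affine on $[T/4,T/2]$, and vanishes at $T/2$. Integrating by parts and using $2\psi\psi'd-\psi^2d^2\le(\psi')^2$, we obtain
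\[
\int_{t_0}^{T/2}\psi^2e^\phi\dd\tau\le t_0d(t_0)+\int_{t_0}^{T/2}(\psi')^2\dd\tau+\int_{t_0}^{T/2}\frac{\psi^2}s\dd\tau\le\frac54+\Big(\frac14\ln\frac T{4t_0}+1\Big)+1.\qedhere
\]
\end{proof}

\begin{proposition}[{\bf Harnack inequality}]\label{prop:har}
Let the solution be classical on $[0,T]$, let $\alpha,\beta,M,g$ be as in Section \ref{sec:L}, and suppose that $t_0:=320/M\le T/4$. If $\rho(t_1,X(t_1,\beta))\le2/T^2$ for some $t_1\in[0,t_0]$, then
\[
\ln(MT)\le\frac{g(t_0,M)}{t_0}+94.
\]
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:acc} with $N=160$ and $t=T/4$. By \eqref{L1}, $\calL_0\le g(t_0,M)/t_0+80$. Along the ion $\beta$,
\[
E^++\tau P\le\frac1{2\tau}+\frac{\tau E^2}2+\tau P=\frac1{2\tau}+\tau e^\phi.
\]
Thus \eqref{acc} and \eqref{kneser} give
\[
\frac74\ln\frac T{4t_0}\le2+\frac{g(t_0,M)}{t_0}+80+\frac34\ln\frac T{4t_0}+4.
\]
The claim follows because $T/(4t_0)=MT/1280$ and $\ln1280<8$.
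\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that a classical solution exists on $[0,T]$. By \eqref{crit:local} we have $MT\ge1280$, so Proposition \ref{prop:har} applies with $t_1=0$. Together with \eqref{g0}, it gives
\[
\ln(MT)\le\frac{(\beta-\alpha)M}{320}+u_0(\beta)-u_0(\alpha)+160+94.
\]
This contradicts \eqref{crit:local}.
\end{proof}

\subsection{The sharp threshold}
The last argument spends part of the rate $2$ on the acceleration of the ion $\beta$. To recover the full constant, we show that in a global solution the ions near a diffuse edge are hardly accelerated until times of order $1/\fm$.

\begin{proposition}\label{prop:free}
Consider a global classical solution whose initial density has a diffuse edge. For every $\eps\in(0,1)$ there is $\delta\in(0,\eps)$ such that, for all $\beta\in\Omega$,
\[
tE_\beta(t)\le\eps\quad\text{and}\quad t^2P_\beta(t)\le2\eps\qquad\text{for }0<t\le\delta/\fm(\beta).
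\]
\end{proposition}

\begin{proof}
Set $\delta:=\frac14\eps^2e^{-510-8/\eps}$. Suppose that $t_1E_\beta(t_1)>\eps$ for some $t_1>0$. We show that $\fm(\beta)\ge2\delta/t_1$, which proves the first inequality.

Let $x_1:=X(t_1,\beta)$, $h:=4t_1/\eps$ and $M:=\eps/(2t_1)$. By \eqref{Ebound}, the interval $[x_1-h,x_1]$ carries mass greater than $M$ at time $t_1$. Consider any ion $\beta'\ge\beta$ with $X(t_1,\beta')\le x_1+t_1$. There is $\alpha'\in\Omega$ with
\[
\int_{\alpha'}^{\beta'}\rho_0\dd x=M,\qquad X(t_1,\alpha')\ge x_1-h.
\]
Let $g$ be the gap function of the pair $(\alpha',\beta')$. Then $g(t_1,M)/t_1\le1+4/\eps$. Since $t_0:=320/M\ge t_1$, \eqref{g1} gives $g(t_0,M)/t_0\le161+4/\eps$.

Define $T$ by $\rho(t_1,X(t_1,\beta'))=2/T^2$. Either $MT<1280$, or Proposition \ref{prop:har} applies. In both cases $\ln(MT)\le255+4/\eps$, that is,
\begin{equation}\label{dense}
\rho(t_1,X(t_1,\beta'))\ge2\delta/t_1^2.
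\end{equation}

On the other hand, \eqref{edge} provides ions $\beta''>\beta$ with $\rho_0(\beta'')$ arbitrarily small. We apply \eqref{slow} to such an ion, starting from time $0$ and with $T=\sqrt{2/\rho_0(\beta'')}\ge2t_1$. This shows that $\rho(t_1,X(t_1,\beta''))\le4\rho_0(\beta'')$. Hence some ion $\beta''>\beta$ violates \eqref{dense}, and it must lie beyond $x_1+t_1$ at time $t_1$. The whole interval $[x_1,x_1+t_1]$ is therefore occupied by ions satisfying \eqref{dense}, and so $\fm(\beta)\ge2\delta/t_1$.

Finally, for $t\le\delta/\fm(\beta)$, \eqref{Pbound} gives $t^2P_\beta\le\delta(\eps+\delta)\le2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that there is a global classical solution. Fix $\alpha_0\in\Omega$ and put $M:=\fm(\alpha_0)/2$. By \eqref{edge} there is $A>0$ such that
\begin{equation}\label{tail}
\fm(x)\le\frac A{1+x-\alpha_0}\qquad\text{for }\alpha_0\le x<b.
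\end{equation}
Fix $\eps\in(0,1)$ and $N\ge20$. Take $\delta$ from Proposition \ref{prop:free}, and let $t_0:=2N/M$. Let $\beta$ be so close to $b$ that
\[
\fm(\beta)\le\min\{M,1\},\qquad t:=\delta/\fm(\beta)\ge t_0,
\]
and choose $\alpha\in[\alpha_0,\beta)$ with $\int_\alpha^\beta\rho_0=M$. We write $\lambda:=\ln(1/\fm(\beta))$, and $C$ denotes constants independent of $\beta$.

The ions with labels $m\in[M/2,M]$ start in the set $\{M/2\le\fm\le2M\}$, which is a fixed compact subset of $\Omega$. For these labels, $\pa_tg(0,m)\le u_0(\beta)+C$. By \eqref{tail},
\[
g(0,M)=\beta-\alpha\le\frac A{\fm(\beta)}=\frac{At}\delta
\]
and
\[
\int_0^Mm\,s(0,m)\dd m\le\int_{\alpha_0}^\beta\fm(x)\dd x\le A\ln(1+\beta-\alpha_0)\le A\lambda+C.
\]
Since $N\le mt_0\le2N$ for $m\in[M/2,M]$, the bounds \eqref{g0} and \eqref{L0} yield
\[
\frac{g(t_0,M)}t\le\frac{t_0}t\,u_0(\beta)+C,\qquad\calL_0\le u_0(\beta)+\frac AN\lambda+C.
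\]
By Proposition \ref{prop:free}, the integral in \eqref{acc} is at most $3\eps\ln(t/t_0)$. As $\ln(t/t_0)=\lambda+\ln(\delta/t_0)$, inequality \eqref{acc} becomes
\[
u_0(\beta)\ge\Big(2-\frac{40+A}N-3\eps\Big)\lambda-C.
\]
We divide by $\lambda$ and let $\beta\uparrow b$. Then we let $N\to\infty$ and $\eps\to0$. The lower limit in \eqref{crit} is thus at least $2$, a contradiction.
\end{proof}

\section{Self-similar expansions and global-in-time regularity}\label{sec:S}

In this section $m\in(0,\infty)$ denotes the total mass ahead of an ion, and the initial time is shifted to $t=1$. The solutions we construct are invariant under a combination of scaling and Galilean transformations.

Let $k>0$, and suppose that $p=p(\mu)$ is a smooth solution on $(0,\infty)$ of
\begin{equation}\label{ode}
p''=S\Big(p+\frac{(p')^2}2\Big)-1,\qquad S:=\frac{k\mu-p}{\mu^2},\qquad\text{with }0<p<k\mu.
\end{equation}
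Let $\xi$ be a primitive of $-S$. With $\mu=mt$, we define the position of the ion $m$, and the potential at that position, by
\begin{equation}\label{ansatz}
x(t,m)=kt\ln t+t\,\xi(\mu),\qquad e^\phi=\frac1{t^2}\Big(p+\frac{(p')^2}2\Big).
\end{equation}
Then
\[
s=-\pa_mx=t^2S>0,\qquad u=\pa_tx=\frac xt+\frac p\mu,\qquad\pa_t^2x=\frac{k-(\mu^2S)'}t=\frac{p'}t.
\]
By \eqref{ode}, $\pa_m\phi=tSp'$. Hence
\[
E=\frac{\pa_m\phi}s=\frac{p'}t=\pa_t^2x,\qquad\pa_xE=-\frac{p''}s=\rho-e^\phi.
\]
So \eqref{EP} holds in the region occupied by the ions for all $t\ge1$, and $P=p/t^2>0$ there.

\subsection{Diffuse edges above the threshold}
We use Nagumo's theorem on lower and upper solutions \cite[Chapter II]{DH}, in the following form. Let $p_-\le p_+$ be $C^2$ functions on a compact interval. Let $F(\mu,p,p')$ be continuous, with $|F|\le C(1+(p')^2)$ for $p_-\le p\le p_+$. If $p_-''\ge F(\mu,p_-,p_-')$ and $p_+''\le F(\mu,p_+,p_+')$, then the equation $p''=F(\mu,p,p')$ has a solution with $p_-\le p\le p_+$ on the interval.

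\begin{proof}[Proof of Theorem \ref{thm:global}\,(i)]
Let $k\ge2$, and let $F$ be the right-hand side of the equation in \eqref{ode}. Then
\[
F(\mu,0,0)=-1<0,\qquad F(\mu,\mu,1)=(k-1)\Big(1+\frac1{2\mu}\Big)-1>0.
\]
Hence for each $j\ge2$ there is a solution $p_j$ on $[1/j,j]$ with $0\le p_j\le\mu$. The functions $p_j+\mu^2/2$ are convex and locally bounded, uniformly in $j$. So $p_j'$ is locally bounded, and by the equation so is $p_j''$. A subsequence converges to a smooth solution $p$ on $(0,\infty)$ with $0\le p\le\mu$. At a zero of $p$ we would have $p'=0$ and $p''=-1$, so in fact $p>0$.

Since $k-1\le\mu S\le k$, the function $\xi$ maps $(0,\infty)$ diffeomorphically onto $\R$. Thus \eqref{ansatz} defines a smooth solution on $[1,\infty)\times\R$. It satisfies \eqref{neutral} by Lemma \ref{lem:P}.

Because $p'+\mu$ is increasing, the limit $p'(0+)$ exists, and it equals $\lim_{\mu\to0}p/\mu\in[0,1]$. If it were positive, then $p''+1\ge S(p')^2/2$ would not be integrable at $0$, which is absurd. Therefore $\mu S\to k$ and $\xi(\mu)\sim k\ln(1/\mu)$ as $\mu\to0$.

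At $t=1$ we have $\fm(\xi(\mu))=\mu$ and $x\le u_0(x)\le x+1$. It follows that $\fm$ decays exponentially, so \eqref{edge} holds, and that $u_0/\ln(1/\fm)\to k$.
\end{proof}

\subsection{A sharp front}

\begin{proof}[Proof of Theorem \ref{thm:global}\,(ii)]
Take $k=12/5$. Put $y:=\mu S=k-p/\mu$, and let a dot denote $\mu\,\mathrm d/\mathrm d\mu$. Then $p'=k-y-\dot y$, and the equation in \eqref{ode} becomes
\begin{equation}\label{yode}
\ddot y+\frac y2\,\dot y^2+f(y)\dot y=\mu f(y)-h(y),\qquad f(y):=1-ky+y^2,\quad h(y):=\frac y2(k-y)^2.
\end{equation}
Together with $\dot\mu=\mu$, this is an autonomous system for $(\mu,y,\dot y)$ with an equilibrium at the origin. Its linearization there is $\dot\mu=\mu$, $\ddot y+\dot y+\frac{k^2}2y=\mu$. One eigenvalue is $1$, and the other two have real part $-\frac12$. The unstable manifold therefore provides a solution for small $\mu>0$ with
\[
y=S_0\mu+O(\mu^2),\qquad\dot y=S_0\mu+O(\mu^2),\qquad S_0:=\frac2{4+k^2}.
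\]

To continue it, we use the Lyapunov function
\[
H:=W(y)+\frac1\mu\Big(\frac12e^{y^2/2}\dot y^2+U(y)\Big),\qquad W(y):=(k-y)e^{y^2/2},\quad U(y):=\int_0^yh(r)e^{r^2/2}\dd r.
\]
Note that $U(y)>0$ for $y\neq0$, and that $W'=-fe^{y^2/2}$. From \eqref{yode},
\[
\dot H=-\frac1\mu\Big(\big(f(y)+\tfrac12\big)e^{y^2/2}\dot y^2+U(y)\Big).
\]
Here $f+\frac12\ge\frac32-\frac{k^2}4>0$. So $H$ is non-increasing, and strictly decreasing for small $\mu$. Since $H\to k$ as $\mu\to0$, we have $W(y)\le H<k$ as long as the solution exists. But $W(0)=k$ and $W(2)=\frac25e^2>k$. Hence $0<y<2$ and $\dot y^2\le2k\mu$, and the solution exists for all $\mu>0$. For $\mu\ge1$, the bound $W(y)\le H|_{\mu=1}<k$ also keeps $y$ away from $0$.

Thus $0<p<k\mu$, and $\xi(\mu):=-\int_0^\mu S$ maps $(0,\infty)$ onto $(-\infty,0)$. The ions occupy the region $x<x_f(t):=kt\ln t$. As $x\uparrow x_f(t)$,
\[
E\to\frac kt,\qquad e^\phi\to\frac{k^2}{2t^2},\qquad\rho\to\frac1{S_0t^2},\qquad u\to k\ln t+k.
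\]
For $x\ge x_f(t)$ we use the vacuum solution of \cite{CAA},
\[
e^\phi=\frac2{(x-x_f(t)+2t/k)^2},\qquad E=\frac2{x-x_f(t)+2t/k}.
\]
Then $\phi$ and $E$ are continuous across the front, \eqref{EP}${}_3$ holds on $\R$, and $P\ge0$ everywhere. By Lemma \ref{lem:P}, this is a global classical solution with the stated properties.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:lwp}}\label{app}

$\bullet$ \emph{The Poisson equation.}
Let $0\le\rho\le K$ with $\rho\not\equiv0$. Every solution of \eqref{EP}${}_3$ on $\R$ satisfies $e^\phi\le K$, since otherwise $\phi''\ge e^\phi-K$ forces $\phi$ to blow up at a finite point. If \eqref{neutral} holds, then Lemma \ref{lem:P} gives
\begin{equation}\label{apriori}
|E|\le\sqrt{2K},\qquad|\pa_xe^{-\phi/2}|\le1/\sqrt2,\qquad\text{and hence}\qquad|\phi(x)|\le C+2\ln(1+|x|).
\end{equation}
To construct such a solution, replace $\rho$ by $\rho+1/j$. The constants $\ln(1/j)$ and $\ln(K+1/j)$ are then lower and upper solutions, so there is a bounded solution $\phi_j$. By Lemma \ref{lem:P} it satisfies $P\ge0$. If $\phi_j(0)\to-\infty$ along a subsequence, then the Lipschitz bound in \eqref{apriori} makes $e^{\phi_j}$ and $E_j$ tend to zero locally uniformly, which forces $\rho\equiv0$. So a subsequence converges in $C^1_{\rm loc}$ to a solution with $P\ge0$.

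\medskip
$\bullet$ \emph{Dependence on the positions.}
Let $\mathcal X$ be the set of maps $X:\Omega\to\R$ whose difference quotients lie in $[\frac12,2]$. The corresponding densities are bounded by $K:=2\|\rho_0\|_{L^\infty}$. Fix $\alpha_0\in\Omega$ and set
\[
n(x):=\int_{X(\alpha_0)}^x\rho\dd y,\qquad Z:=n-E.
\]
Then
\begin{equation}\label{Z}
Z'=e^\phi\in(0,K],\qquad E(X(\alpha))=\int_{\alpha_0}^\alpha\rho_0\dd y-Z(X(\alpha)).
\end{equation}
We claim that $X_1\le X_2$ implies $Z_1\ge Z_2$. Indeed, $n_1\ge n_2$, so $w:=Z_2-Z_1$ satisfies
\[
w'=e^{\phi_2}-e^{\phi_1},\qquad(\phi_2-\phi_1)'\ge w.
\]
Suppose that $w(x_0)>0$. If $\phi_2(x_0)\ge\phi_1(x_0)$, then $w\ge w(x_0)$ on $[x_0,\infty)$. Otherwise the same bound holds on $(-\infty,x_0]$. In both cases $|\phi_2-\phi_1|$ grows at least linearly, contrary to \eqref{apriori}. This proves the claim.

Taking $X_1=X_2$ shows that $\phi$ is unique. Comparing $X_2$ with translates of $X_1$ gives $\|Z_1-Z_2\|_{L^\infty}\le K\|X_1-X_2\|_{L^\infty}$, and so
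\begin{equation}\label{lip}
\|E_1\circ X_1-E_2\circ X_2\|_{L^\infty}\le2K\|X_1-X_2\|_{L^\infty}.
\end{equation}
Uniqueness and the compactness argument above also show that pointwise convergence in $\mathcal X$ implies convergence of $\phi$ in $C^1_{\rm loc}$.

\medskip
$\bullet$ \emph{The fixed point.}
Consider the continuous functions $X$ on $[0,\tau]\times\Omega$ such that $X(t,\cdot)\in\mathcal X$ for all $t$ and $X-\alpha-tu_0$ is bounded. They form a complete space for the uniform distance. The function $E\circ X$ is continuous, bounded by $\sqrt{2K}$, and $2K$-Lipschitz in $\alpha$. By \eqref{lip}, the map
\[
X\mapsto\alpha+tu_0(\alpha)+\int_0^t(t-t')\,E(t',X(t',\alpha))\dd t'
\]
is therefore a contraction of this space, for some $\tau>0$ depending only on $\|\rho_0\|_{L^\infty}$ and $\|u_0'\|_{L^\infty}$. By \eqref{Z}, the fixed point solves an ordinary differential equation whose right-hand side is $C^1$ in $(\alpha,X)$. It is thus a classical solution, and $\pa_xu$ is bounded. Every classical solution with bounded $\pa_xu$ belongs to the same space for a short time, which gives uniqueness.

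\medskip
$\bullet$ \emph{Continuation.}
Along each ion, $\rho'=-\rho\,\pa_xu$ and $(\pa_xu)'\le\rho$. If $T_*<\infty$ and $\pa_xu$ were bounded below on $[0,T_*)$, then $\rho$ and $\pa_xu$ would be bounded there. The solution would then extend beyond $T_*$, a contradiction. \qed

\end{document}
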